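\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{informal}{Informal Theorem}

\newcommand{\Reg}{\mathrm{Regret}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Myer}{\mathrm{Myer}}
\newcommand{\Exc}{\mathrm{Excess}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ALG}{\texttt{ALG}}

\title{Why Is Online Linear Optimization Sufficient for Strategic Robustness?\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Luo, Wei, and Zheng \cite{CLWZ26} proved that every online linear optimization (OLO) algorithm yields a no-regret, strategically robust algorithm for bidding in repeated first-price auctions, whether or not the buyer knows her value distribution.

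We give a one-page proof that handles regret and revenue together, for both known and unknown distributions. It views each auction as a posted price followed by a rebate that depends only on the bid. It needs no concave reformulation, no reduction to monotone benchmarks, and no specially designed estimator. In particular, the plain empirical distribution suffices. Over $T$ auctions, the cost of not knowing the distribution is then $O(\sqrt{T\log(1/\delta)})$ with probability $1-\delta$, slightly below the earlier $O(\sqrt{T\log(T/\delta)})$.
\end{abstract}

\section{Introduction}

A buyer who learns to bid in repeated first-price auctions wants two guarantees. She should have \emph{no regret} against any fixed map from values to bids. She should also be \emph{strategically robust}: a seller who adapts the reserve price to her algorithm should earn, on average, little more than the monopoly revenue. It was recently discovered that any algorithm for online linear optimization (OLO), given the right feedback, provides both. We look for the most direct answer to the following question.
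\begin{equation}
\textit{Why does a single OLO guarantee control both utility and revenue?}\tag{$\star$}
\end{equation}

\paragraph{Existing Proofs}
Braverman, Mao, Schneider, and Weinberg \cite{BMSW18} showed that a seller can exploit a buyer who runs a mean-based learner separately for each value. Kumar, Schneider, and Sivan \cite{KSS24} made the buyer's utility concave by passing to quantiles, and proved that gradient ascent in these coordinates is robust. Cai, Luo, Wei, and Zheng \cite{CLWZ26} extended this to all OLO algorithms, for known and unknown value distributions. Zhao \cite{Zha26} independently did so for known distributions.

For a known distribution, both \cite{CLWZ26} and \cite{Zha26} first show that the best fixed strategy may be taken monotone. They then express its utility in quantiles, use concavity to bound the regret, and relate the gradient to the revenue.

For an unknown distribution, the only proof we know is that of \cite{CLWZ26}, and it requires considerably more. The empirical distribution is interpolated and then shifted, so that revenue monotonicity applies. Stability estimates, some based on a Wasserstein identity, transfer utility and revenue between distributions. A case analysis bounds the $\ell_1$ error in the bidding probabilities, and a further argument controls the resulting change in the gradient.

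\subsection{Our Contributions}

We replace all of these steps with two short lemmas. They prove the following statement, in which the estimates of the value distribution are arbitrary.

\begin{informal}
Suppose the true value distribution is $F$, and in round $t$ the buyer runs the reduction as if it were $G_t$. If her OLO algorithm has regret $R$, then her regret and the seller's excess revenue are both at most $R+2\sum_t\|F-G_t\|_\infty$. The revenue bound uses only the OLO regret against always bidding $0$.
\end{informal}

Choosing $G_t=F$ gives the known-distribution results of \cite{CLWZ26} (their Theorems 2 and 4) with the same constants. Choosing the empirical distribution gives their unknown-distribution guarantee (Theorem 5), and their own estimator is covered as well. The only outside result in the proof is the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality, which \cite{CLWZ26} also use.

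\subsection{Technical Overview}

\paragraph{A Posted Price and a Rebate}
Under a monotone strategy, the buyer wins exactly when her value reaches some threshold $\theta$. Charging a winning bid $b$ is the same as charging $\theta$ and refunding $\theta-b$. At the posted price $\theta$ the buyer already behaves optimally, and the seller earns at most the monopoly revenue. What remains is the rebate, which depends on the bid but not on the value. Collecting rebates is therefore an OLO problem over the bids. Low regret for rebates gives low regret for utility. Since bidding $0$ earns rebate $0$, it also keeps the total rebate from being very negative, which caps the revenue. This answers $(\star)$.

\paragraph{Handling Estimation Error}
The argument above is valid wherever $\theta$ comes from, so we always evaluate utility and revenue under the true distribution. A wrong estimate only makes the actual distribution of bids differ from the intended one. Their tail probabilities differ by at most $\|F-G_t\|_\infty$, and the rebate has total variation at most $2$ as a function of the bid. Summation by parts then bounds the loss, with no dependence on the number of bids.

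\subsection{Additional Related Works}

The reduction itself is that of \cite{CLWZ26,Zha26}, which builds on \cite{KSS24}. The identity relating the gradient to the revenue of a posted price is due to \cite{KSS24}. It is the basis of the revenue bounds in \cite{CLWZ26} and in \cite{Zha26}, where the posted price becomes an auxiliary truthful auction. The threshold $\theta$ is the critical-value payment of Myerson \cite{Mye81}. Our contribution is to use this comparison \emph{before} averaging over values. In that form it also bounds the regret, and it remains exact under a misspecified distribution. The summation by parts is the classical one behind Koksma's inequality \cite{KN74}, and \cite[Lemma 4]{CLWZ26} uses a similar rearrangement for the payments of a fixed strategy.

Zhao's theorem covers several bidders and more general auction formats, which we do not treat. For manipulation of learners in general games, see \cite{DSS19,CFLW26}.

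\section{Preliminaries}

\paragraph{First-price auction}
We use the model of \cite{KSS24,CLWZ26}. The buyer's value has an atomless distribution on $[0,1]$ with CDF $F$. The bids are $0=b_0<b_1<\dots<b_K\le1$. We need neither a density nor equal spacing. A \emph{strategy} is a measurable map $s$ from values to bids. If $h\in\{b_0,\dots,b_K\}$ is the lowest winning bid, the buyer's utility and the seller's revenue are
\[
u(s\mid F,h)=\E_{v\sim F}\big[(v-s(v))\,\one(s(v)\ge h)\big],\qquad
\Rev(s,h)=\E_{v\sim F}\big[s(v)\,\one(s(v)\ge h)\big].
\]
The monopoly revenue is $\Myer(F)=\max_{r\in[0,1]}r(1-F(r))$.

\paragraph{Regret and strategic robustness}
In round $t=1,\dots,T$, the buyer picks a strategy $s_t$ and an adversary picks $h_t$. Both may depend on the past. The buyer draws a fresh value $V_t\sim F$, bids $s_t(V_t)$, and sees $h_t$. We bound
\[
\Reg=\sup_s\sum_{t=1}^T\big(u(s\mid F,h_t)-u(s_t\mid F,h_t)\big),\qquad
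\Exc=\sum_{t=1}^T\Rev(s_t,h_t)-T\cdot\Myer(F).
\]
Both are functions of the history. Their expectations are upper bounds for the pseudo-regret and the strategic robustness defined in \cite{CLWZ26}.

\paragraph{Online linear optimization}
Let $\cQ$ be the simplex of distributions $\bq=(q_0,\dots,q_K)$ over bids. An OLO algorithm \ALG{} outputs $\bq_t\in\cQ$ and then receives $\bg_t\in[-1,1]^{K+1}$. It has \emph{regret $R=R(T,K)$} if it always ensures $\max_{\bq\in\cQ}\sum_t\ip{\bg_t}{\bq-\bq_t}\le R$. Multiplicative weights achieves $R=O(\sqrt{T\log(K+1)})$ \cite{AHK12}.

For a strategy $s$, let $\bq^s\in\cQ$ be the distribution of $s(v)$ when $v\sim F$. Thus $\bq^0=(1,0,\dots,0)$ corresponds to always bidding $0$.

\section{Online Linear Optimization Suffices for Any Estimate}\label{sec:main}

\subsection{The Reduction}

Let $G$ be any CDF on $[0,1]$, possibly with atoms, and let $G^-(y)=\min\{v\in[0,1]:G(v)\ge y\}$. For $\bq\in\cQ$, put $Q_j=\sum_{\ell<j}q_\ell$, so that $0=Q_0\le\dots\le Q_K\le 1$. The strategy
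\[
s_{\bq,G}(v)=\max\{b_j: G(v)\ge Q_j\}
\]
matches quantiles of $G$ with quantiles of $\bq$. By monotonicity of $Q_j$ and of $G$,
\begin{equation}\label{eq:win}
s_{\bq,G}(v)\ge b_j\iff G(v)\ge Q_j\iff v\ge G^-(Q_j).
\end{equation}
For $h=b_i$, define the \emph{threshold} $\theta$ and the \emph{rebate vector} $\bg=\bg(\bq,G,h)$ by
\begin{equation}\label{eq:rebate}
\theta=G^-(Q_i),\qquad g_j=(\theta-b_j)\,\one(b_j\ge h)\quad(0\le j\le K).
\end{equation}
Clearly $|g_j|\le1$. Also $g_0=0$, because the bid $0$ wins only if $i=0$, and then $\theta=0$.

\begin{algorithm}[ht]
\caption{Learning to Collect Rebates}\label{alg}
\For{$t=1,\dots,T$}{
Choose an estimate $G_t$ of $F$, and let $\bq_t$ be the output of \ALG\;
Bid according to $s_t=s_{\bq_t,G_t}$\;
Once $h_t$ is revealed, give \ALG{} the vector $\bg_t=\bg(\bq_t,G_t,h_t)$\;
}
\end{algorithm}

\begin{theorem}[Linearized Regret Bounds Regret and Revenue]\label{thm:main}
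Take any sequence $(\bq_t,G_t,h_t)_{t\le T}$. Let $s_t=s_{\bq_t,G_t}$, $\bg_t=\bg(\bq_t,G_t,h_t)$, and $D=\sum_t\|F-G_t\|_\infty$. Then, for every strategy $s$,
\begin{align}
\sum_{t=1}^T\big(u(s\mid F,h_t)-u(s_t\mid F,h_t)\big)&\le\sum_{t=1}^T\ip{\bg_t}{\bq^s-\bq_t}+2D,\label{eq:reg}\\
\sum_{t=1}^T\Rev(s_t,h_t)-T\cdot\Myer(F)&\le\sum_{t=1}^T\ip{\bg_t}{\bq^0-\bq_t}+2D.\label{eq:rev}
\end{align}
In particular, if \ALG{} has regret $R$, then Algorithm~\ref{alg} satisfies $\max\{\Reg,\Exc\}\le R+2D$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

Both lemmas concern one round. Fix $\bq$, $G$, and $h=b_i$. Write $\sigma=s_{\bq,G}$, and let $\theta$ and $\bg$ be as in \eqref{eq:rebate}.

\begin{lemma}[Posted Price and Rebate]\label{lem:price}
For every strategy $s$,
\[
u(s\mid F,h)-u(\sigma\mid F,h)\le\ip{\bg}{\bq^s-\bq^\sigma},\qquad
\Rev(\sigma,h)\le\Myer(F)-\ip{\bg}{\bq^\sigma}.
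\]
\end{lemma}

\begin{proof}
By \eqref{eq:rebate}, a buyer with value $v$ who bids $b_j$ has
\[
\text{utility}=(v-\theta)\,\one(b_j\ge h)+g_j,\qquad
\text{payment}=\theta\,\one(b_j\ge h)-g_j.
\]
By \eqref{eq:win}, the bid $\sigma(v)$ wins exactly when $v\ge\theta$. So the first term of the utility, which is at most $(v-\theta)^+$ for every bid, equals $(v-\theta)^+$ for $\sigma(v)$. Averaging over $v\sim F$ gives the first claim. Averaging the payment gives $\Rev(\sigma,h)=\theta(1-F(\theta))-\ip{\bg}{\bq^\sigma}$, and hence the second.
\end{proof}

\begin{lemma}[Actual and Intended Rebates]\label{lem:error}
We have $|\ip{\bg}{\bq^\sigma-\bq}|\le2\|F-G\|_\infty$. If $G=F$, then $\bq^\sigma=\bq$.
\end{lemma}

\begin{proof}
Let $\Delta=\|F-G\|_\infty$ and $v\sim F$. As $F$ is continuous, $F(v)$ is uniform on $[0,1]$, and $G(v)$ is within $\Delta$ of it. So by \eqref{eq:win} the tail errors
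\[
e_j:=\sum_{\ell\ge j}(q^\sigma_\ell-q_\ell)=\Prob\big(G(v)\ge Q_j\big)-(1-Q_j)
\]
satisfy $|e_j|\le\Delta$. In particular, $\bq^\sigma=\bq$ if $\Delta=0$. The sequence $g_0,\dots,g_K$ starts at $0$, jumps by at most $1$ in absolute value at index $i$, and then decreases by $b_K-b_i\le1$ in total. Summation by parts gives
\[
|\ip{\bg}{\bq^\sigma-\bq}|=\Big|\sum_{j=1}^K(g_j-g_{j-1})\,e_j\Big|\le2\Delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:price} in round $t$. By Lemma~\ref{lem:error}, replacing $\bq^{s_t}$ with $\bq_t$ costs at most $2\|F-G_t\|_\infty$ in each inequality. Sum over $t$, and use $\ip{\bg_t}{\bq^0}=0$ for \eqref{eq:rev}.
\end{proof}

\section{Known and Unknown Value Distributions}

It remains to choose the estimates $G_t$.

\subsection{Known Value Distribution}

\begin{theorem}\label{thm:known}
If \ALG{} has regret $R$, then Algorithm~\ref{alg} with $G_t=F$ satisfies $\max\{\Reg,\Exc\}\le R$. Moreover, any sequence of non-decreasing strategies $s_t$, however chosen, satisfies
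\[
\Exc\le\sum_{t=1}^T\ip{\bg_t}{\bq^0-\bq_t},\qquad\text{where }\bq_t=\bq^{s_t}\text{ and }\bg_t=\bg(\bq_t,F,h_t).
\]
\end{theorem}

\begin{proof}
The first claim is Theorem~\ref{thm:main} with $D=0$. For the second, the sets $\{s_t\ge b_j\}$ and $\{s_{\bq_t,F}\ge b_j\}$ are upward closed, hence nested. They have the same probability by Lemma~\ref{lem:error}. So $s_t=s_{\bq_t,F}$ almost surely under $F$, and \eqref{eq:rev} applies with $D=0$.
\end{proof}

\subsection{Unknown Value Distribution}

Let $F_n$ be the empirical CDF of $V_1,\dots,V_n$, and let $F_0$ be any CDF on $[0,1]$. The DKW inequality \cite{DKW56}, with the constant of Massart \cite{Mas90}, states that
\begin{equation}\label{eq:dkw}
\Prob\big(\|F-F_n\|_\infty>x\big)\le2e^{-2nx^2}\qquad\text{for all }n\ge1,\ x>0.
\end{equation}

\begin{theorem}\label{thm:unknown}
Run Algorithm~\ref{alg} with $G_t=F_{t-1}$, and let $\delta\in(0,1)$. Then $\E[D]\le1+\sqrt{2\pi T}$, and $D\le1+\sqrt{2T\log(2T/\delta)}$ with probability at least $1-\delta$. On that event, if \ALG{} has regret $R$,
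\[
\max\{\Reg,\Exc\}\le R+2+\sqrt{8T\log(2T/\delta)}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:dkw} and a union bound, with probability at least $1-\delta$ we have $\|F-F_n\|_\infty\le\sqrt{\log(2T/\delta)/(2n)}$ for all $1\le n<T$. Integrating \eqref{eq:dkw} gives $\E\|F-F_n\|_\infty\le\sqrt{\pi/(2n)}$. Sum these bounds using $\sum_{n=1}^{T-1}n^{-1/2}\le2\sqrt T$, add $1$ for the first round, and apply Theorem~\ref{thm:main}.
\end{proof}

This completes the proof of the reductions. Appendix~\ref{app:log} shows that $\log(2T/\delta)$ can be improved to $O(\log(3/\delta))$.

\subsection{Comparison with the Original Statements}

We now check that the results above include the statements of \cite{CLWZ26} for their own algorithms.

\paragraph{Feedback and strategies}
The gradient $\nabla u(\bq\mid G,h)$ that they feed to \ALG{} is exactly the vector \eqref{eq:rebate}, with coordinates numbered from $1$. So the sums on the right of \eqref{eq:reg} and \eqref{eq:rev} are their linearized regrets. Their Theorem~2 uses the tail coordinates $p_j=1-Q_j$, in which the gradient has entries $g_j-g_{j-1}$. Summation by parts shows that the inner products are the same. Their strategies agree with $s_{\bq,G}$ outside an $F$-null set, so utilities and revenues coincide.

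\paragraph{Expectations}
Their bounds have an expectation around each summand. Since \eqref{eq:reg} and \eqref{eq:rev} hold for every history and $\bq^s$ is not random, we may take expectations for a fixed $s$ and then maximize over $s$. Theorem~\ref{thm:known} thus gives their Theorem~2, Corollary~1, and Theorem~4. Their Corollary~2, on $O(1)$ robustness, is the application of these to the $(\mathcal A,\mathcal B)$-\textsc{Prod} algorithm of \cite{SNL14}, and is unchanged.

\paragraph{Their estimator}
Their Algorithm~2 takes $G_t=\widehat F_t$, which by construction is uniformly within $\sqrt{\log(2T/\delta)/(2t)}+1/t$ of $F_t$. By the triangle inequality and the proof of Theorem~\ref{thm:unknown}, $D=O(\sqrt{T\log(T/\delta)})$, both in expectation and with probability at least $1-\delta$. Theorem~\ref{thm:main} places no restriction on how $G_t$ is chosen, so it gives both parts of their Theorem~5.

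\section{Conclusion}

For a monotone bidder, a first-price auction is a posted price plus a rebate, and the OLO algorithm learns to collect the rebate. This one decomposition bounds both regret and revenue. Since it holds value by value, an error in the value distribution affects only the expected rebate, and by at most twice the sup-norm error. It would be interesting to find similar decompositions for buyers with multi-dimensional values, where no single threshold describes the allocation.

\appendix
\section{Removing the Union Bound}\label{app:log}

This refinement is not needed to recover the results of \cite{CLWZ26}. It is a standard convexity argument for sums of dependent sub-Gaussian variables.

\begin{lemma}
In the setting of Theorem~\ref{thm:unknown}, $D\le1+2\sqrt{T\log(3/\delta)}$ with probability at least $1-\delta$. On that event, $\max\{\Reg,\Exc\}\le R+2+4\sqrt{T\log(3/\delta)}$.
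\end{lemma}

\begin{proof}
The case $T=1$ is trivial, so let $T\ge2$. Put $Z_n=\sqrt n\,\|F-F_n\|_\infty$. By \eqref{eq:dkw},
\[
\E\, e^{Z_n^2}=1+\int_0^\infty e^y\,\Prob(Z_n^2>y)\,dy\le1+2\int_0^\infty e^{-y}\,dy=3.
\]
Let $S=\sum_{n=1}^{T-1}n^{-1/2}\le2\sqrt T$ and $Z=S^{-1}\sum_{n=1}^{T-1}n^{-1/2}Z_n$, so that $D\le1+SZ$. Since $Z$ is a convex combination of the $Z_n$ and $z\mapsto e^{z^2}$ is convex, $\E\, e^{Z^2}\le3$. By Markov's inequality, $Z\le\sqrt{\log(3/\delta)}$ with probability at least $1-\delta$. The last claim follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
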